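\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\al}{\alpha}
\newcommand{\hal}{\hat\alpha}
\newcommand{\te}{\theta}
\newcommand{\ze}{\zeta}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\veps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\given}{\,|\,}

\title{Empirical Bayes wavelet posterior distributions\\ that are minimax for all $L^r$ losses at once}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Gaussian white noise model, we construct an empirical Bayes spike and slab posterior distribution that converges at the minimax rate, with no superfluous logarithmic factor, over the scale of Besov balls and for every $L^r$ loss with $1\le r\le\infty$. Neither the ball nor the loss enters the construction. The result covers the regular zone, the sparse zone and the boundary between them, and it carries over to the posterior mean. At each resolution level the weight of a Cauchy slab is chosen by marginal maximum likelihood, and the slab is then cut at a data-driven radius. The cut is needed: with the full Cauchy slab, no choice of the weights is optimal for the $L^2$ and $L^\infty$ losses together.
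\end{abstract}

\section{Introduction}

In the Gaussian white noise model, one observes
\begin{equation}\label{model}
dY(t)=f_0(t)\,dt+n^{-1/2}dW(t),\qquad t\in[0,1],
\end{equation}
where $W$ is a standard Brownian motion and $n\ge3$. The function $f_0$ belongs to a Besov ball $B^s_{pq}(L)$ with $s>0$ and $p,q\in[1,\infty]$, and the error is measured in the $L^r$ norm, $r\in[1,\infty]$. We assume throughout that
\begin{equation}\label{embed}
s>1/p-1/r,
\end{equation}
so that the ball is contained in $L^r$. The study of the minimax rate in this problem goes back to \cite{nem85,djkp95,djkp97}. The rate is
\begin{equation}\label{rate}
\veps_n(r)=
\begin{cases}
n^{-\frac{s}{2s+1}} & \text{if } r<(2s+1)p \quad\text{(regular zone)},\\[1mm]
\big(\frac{\log n}{n}\big)^{\frac{s}{2s+1}}(\log n)^{\frac1r(1-\frac pq)_+} & \text{if } r=(2s+1)p<\infty \quad\text{(boundary)},\\[1mm]
\big(\frac{\log n}{n}\big)^{\frac{s-1/p+1/r}{2s+1-2/p}} & \text{if } r>(2s+1)p \text{ or } r=\infty \quad\text{(sparse zone)}.
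\end{cases}
\end{equation}

Our aim is a single data-driven posterior distribution $\hat\Pi[\cdot\given X]$, built without knowledge of $s,p,q,L$ or $r$, such that
\begin{equation}\label{goal}
\sup_{f_0\in B^s_{pq}(L)}E_{f_0}\int\|f-f_0\|_r\,d\hat\Pi(f\given X)\le C\veps_n(r)
\end{equation}
for all values of these parameters. There are three reasons to ask for this.
\begin{itemize}
\item By Markov's inequality, \eqref{goal} gives posterior contraction at the exact minimax rate. On this range of balls and losses, posterior rates were known only up to logarithmic factors \cite{ace25}.
\item A posterior distribution is formed before a loss is chosen, and is then used for several purposes. It is therefore natural to require optimality for all losses together.
\item By Jensen's inequality, \eqref{goal} passes to the posterior mean. It thus removes, for all $L^r$ losses at once, the logarithmic factor in the theorem of Donoho, Johnstone, Kerkyacharian and Picard \cite{djkp95} on the simultaneous near-minimaxity of wavelet shrinkage. We know of no earlier estimator, Bayesian or not, with this property.
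\end{itemize}

{\em Previous results on posterior rates for wavelet priors.}
Hoffmann, Rousseau and Schmidt-Hieber \cite{hrs15} showed that a spike and slab prior with deterministic weights adapts at the minimax rate in $L^\infty$ over H\"older balls. In $L^2$ this prior loses a logarithmic factor, which can be avoided with priors that act on blocks of coefficients \cite{hrs15,gz16}. The work closest to our question is that of Agapiou, Castillo and Egels \cite{ace25}. Using the heavy-tailed series priors of \cite{ac24}, they obtain adaptive posterior rates over Besov balls for $L^r$ losses, including the sparse zone, up to powers of $\log n$. They point out that these powers cannot be removed without leaving the class of separable rules. Indeed, by a theorem of Cai \cite{cai08}, adaptive rules that treat each coefficient on its own lose a logarithmic factor in $L^2$.

Empirical Bayes is one way to share information between coefficients. Johnstone and Silverman \cite{js04,js05} choose the weight of a spike and slab prior at each level by marginal maximum likelihood, and prove optimal rates for point estimators such as the posterior median, for losses with exponent at most $2$. Castillo and Mismer \cite{cm18} study the complete plug-in posterior in the sparse normal means model under quadratic loss. They show that its spread on the zero coordinates is governed by the estimated weight, and that the score equation keeps this spread at the right order for a Cauchy slab but not for a Laplace slab. Their comparison between the drift of the score and the posterior moments of the zero coordinates is the starting point of our proof. We carry it out for every exponent $r>1$ and for arbitrary, not necessarily sparse, mean vectors.

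{\em Other procedures and related work.}
When the loss is fixed in advance, the logarithmic factor of \cite{djkp95} can be removed in the regular zone. We refer to \cite{dj95} for $r=2$, and to \cite{jud97,lep15,lmr25} for general $r$. The last three procedures take $r$ as an input. Adaptation to the loss is studied in \cite{clz07} for the pair formed by the $L^2$ loss and the pointwise loss. The rank-dependent thresholds that we use to cut the slab are borrowed from work on model selection, false discovery rate thresholding and Slope \cite{bm01,abdj06,blt18}.

{\em Overview of results and outline.} We prove the following.
\begin{enumerate}
\item In Section \ref{sec-subop}, that with a full Cauchy slab no choice of weights is optimal for $r=2$ and $r=\infty$ together.
\item In Section \ref{sec-opt}, that \eqref{goal} holds once the slab is cut at a data-driven radius.
\item In Section \ref{sec-level}, two oracle inequalities for the posterior on one resolution level, from which \eqref{goal} follows.
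\end{enumerate}
The theorems are proved in Section \ref{sec-pr}. The technical lemmas and the minimax lower bounds are proved in Section \ref{sec-tec}.

We write $a\lesssim b$ if $a\le Cb$, where $C$ depends at most on $s,p,q,L$, the exponent of the loss and the wavelet basis, and $a\asymp b$ if $a\lesssim b\lesssim a$. The symbol $\|\cdot\|_r$ denotes the $L^r$ norm of a function and the $\ell_r$ norm of a vector. For $v\in\RR^N$, the numbers $v_1^*\ge\dots\ge v_N^*$ are the $|v_i|$ in decreasing order. The standard normal density is $\phi$, and $a\wedge b=\min(a,b)$.

\section{Framework and main results}\label{sec-main}

\subsection{Empirical Bayes estimation with a truncated spike and slab prior}

Let $\{\psi_{jk}: j\ge j_0,\ 1\le k\le N_j\}$, $j_0\ge1$, be an orthonormal wavelet basis of $L^2[0,1]$, for instance that of \cite{cdv93}. The scaling functions are included in level $j_0$, so that $2^j\le N_j\le2^{j+1}$. We use only the bounds $\|\psi_{jk}\|_1\lesssim2^{-j/2}$ and $\|\sum_k|\psi_{jk}|\|_\infty\lesssim2^{j/2}$. Write $f_{jk}=\int f\psi_{jk}$, $f_{j\cdot}=(f_{jk})_k$ and $s'=s+1/2-1/p$, and set
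\[
B^s_{pq}(L)=\Big\{f:\ \big\|\big(2^{js'}\|f_{j\cdot}\|_p\big)_{j\ge j_0}\big\|_q\le L\Big\}.
\]
This is the usual Besov ball, up to equivalence of norms, when the wavelets are regular enough. We identify \eqref{model} with the observation of
\[
X_{jk}=\te_{jk}+Z_{jk},\qquad \te_{jk}=\sqrt n\,f_{0,jk},\qquad Z_{jk}\ \text{i.i.d. }\mathcal N(0,1).
\]
The same procedure is applied to each level. We describe it for a vector $X=\te+Z$ in $\RR^N$, $N\ge2$.

{\em The prior.} Let $G$ be the standard Cauchy distribution and $\ga$ its density. For $\al\in[0,1]$ and $B\in[0,\infty]$, the prior $\Pi_{\al,B}$ draws the coordinates of $u\in\RR^N$ independently from $(1-\al)\delta_0+\al G$ conditioned on $[-B,B]$. For $B=0$ this means $u=0$. Let $g=\phi*\ga$. When $B=\infty$, the coordinates of $u$ are independent under the posterior, with laws $\pi_\al(\cdot\given X_i)$ given by
\begin{equation}\label{post}
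\pi_\al(\cdot\given x)=(1-a_\al(x))\delta_0+a_\al(x)G_x,\qquad a_\al(x)=\frac{\al g(x)}{(1-\al)\phi(x)+\al g(x)},
\end{equation}
where $G_x$ has density $\ga_x(v)=\phi(v-x)\ga(v)/g(x)$. For finite $B$, each of these laws is conditioned on $[-B,B]$.

{\em The weight.} Following \cite{js04}, we maximise the marginal likelihood of the untruncated model:
\begin{equation}\label{defhal}
\hal=\underset{\al\in[1/N,\,1/2]}{\operatorname{argmax}}\ \ell(\al),\qquad \ell(\al)=\sum_{i=1}^N\log\big((1-\al)\phi(X_i)+\al g(X_i)\big).
\end{equation}

{\em The radius.} Set $\la_k=\sqrt{\log(eN/k)}$ for $1\le k\le N$. Noise alone makes $X_k^*$ at most a multiple of $\la_k$. Let $\hat k$ be the smallest $k$ such that $X_k^*>8\la_k$, with $\hat k=\infty$ if there is none, and put
\begin{equation}\label{defB}
\hat B=\begin{cases}\infty&\text{if }\hat k=1,\\ 8\la_{\hat k-1}&\text{if }2\le\hat k\le N,\\ 0&\text{if }\hat k=\infty.\end{cases}
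\end{equation}
When finite and positive, $\hat B$ is the order of the largest magnitude at which the data show an excess over noise.

{\em Plug-in posterior distribution.} Compute $(\hal_j,\hat B_j)$ from $X_{j\cdot}$ for each $j$. Under $\hat\Pi[\cdot\given X]$,
\[
f=n^{-1/2}\sum_{j\ge j_0}\sum_k u_{jk}\psi_{jk},\qquad u_{j\cdot}\sim\Pi_{\hal_j,\hat B_j}[\cdot\given X_{j\cdot}]\ \text{ independently over }j.
\]
No maximal resolution level has to be chosen.

\subsection{Suboptimality of the untruncated slab}\label{sec-subop}

Our first result explains why the radius is introduced. The norm of a series that does not converge is taken to be infinite.

\begin{thm}\label{thm-neg}
Let $\tilde\Pi[\cdot\given X]$ be the plug-in posterior with $B=\infty$ at all levels and arbitrary data-dependent weights $\tilde\al_j\in[0,1]$. Let $s,L>0$, $p=q=\infty$ and $\kappa=(2s\wedge1)/(8s+4)$. There exist $c>0$ and functions $f_0=f_{0,n}\in B^s_{\infty\infty}(L)$ such that, as $n\to\infty$,
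\[
E_{f_0}\tilde\Pi\Big[\,\|f-f_0\|_r\le c(\log n)^\kappa\veps_n(r)\ \text{ for both $r=2$ and $r=\infty$}\ \Big|\ X\Big]\to0.
\]
\end{thm}

The difficulty arises at a level where all the $\te_{jk}$ are moderately large. The $L^2$ loss requires that such a level be kept. A heavy-tailed slab then also keeps the largest noise values, which are of order $\sqrt{\log n}$, and these determine the $L^\infty$ loss.

\subsection{Optimal posterior convergence rates for all losses}\label{sec-opt}

\begin{thm}\label{thm-main}
Let $s,L>0$ and $p,q,r\in[1,\infty]$ satisfy \eqref{embed}. There exists $C>0$ such that, for all $n\ge3$,
\[
\sup_{f_0\in B^s_{pq}(L)}E_{f_0}\int\|f-f_0\|_r\,d\hat\Pi(f\given X)\le C\veps_n(r).
\]
\end{thm}

The next statement confirms that no logarithmic factor is lost. We do not claim it as new, and prove it so that the exponent on the boundary can be checked against Theorem \ref{thm-main}.

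\begin{prop}\label{prop-lb}
Under the same conditions, for $n$ large enough, every estimator $\hat f$ satisfies
\[
\sup_{f_0\in B^s_{pq}(L)}E_{f_0}\|\hat f-f_0\|_r\gtrsim\veps_n(r).
\]
\end{prop}

Results for a fixed loss are often stated for the moment $E\|\hat f-f_0\|_r^r$. When all losses are considered together this is no longer possible, as an argument in the style of \cite{bl96} shows.

\begin{prop}\label{prop-mom}
Let $0<s<s_1$, and suppose that an estimator $\hat f$ satisfies $E_{f_0}\|\hat f-f_0\|_\infty=O((\log n/n)^{s/(2s+1)})$ uniformly over $B^s_{\infty\infty}(L)$. Then, at $f_0=0$ and for every large enough $r<\infty$,
\[
n^{rs_1/(2s_1+1)}E_0\|\hat f\|_r^r\to\infty.
\]
\end{prop}

\subsection{Oracle inequalities on one level}\label{sec-level}

For $\te\in\RR^N$ and $r\in[1,\infty]$, define
\[
\rho_r(\te)=\big\|(\te_k^*\wedge\la_k)_{1\le k\le N}\big\|_r .
\]
The $k$th largest coordinate is thus charged the smaller of its own size and the size of the $k$th largest noise value. Note that $\rho_\infty(\te)=\|\te\|_\infty\wedge\la_1$.

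\begin{thm}\label{thm-full}
For $1<r<\infty$ there exists $C_r$ such that, for all $N\ge2$ and $\te\in\RR^N$,
\[
E_\te\int\|u-\te\|_r^r\,d\Pi_{\hal,\infty}(u\given X)\le C_r\big[\rho_r(\te)^r+(\log N)^{r/2}\big].
\]
\end{thm}

For $r=2$ and a vector with $m\ge1$ nonzero entries, the bound is of order $m\log(eN/m)$. This is the rate of Theorem 3 in \cite{cm18}, here without an additive term $\log^3N$. Truncation removes the remaining term $(\log N)^{r/2}$ and gives access to $r=\infty$.

\begin{thm}\label{thm-trunc}
Let $\cG=\{Z_k^*\le4\la_k\text{ for all }k\}$ and write $\hat\Pi=\Pi_{\hal,\hat B}$. For all $N\ge2$ and $\te\in\RR^N$,
\begin{align}
E_\te\Big[\ind_\cG\int\|u-\te\|_r^r\,d\hat\Pi(u\given X)\Big]&\le C_r\,\rho_r(\te)^r,\qquad1<r<\infty,\label{or1}\\
\ind_\cG\int\|u-\te\|_\infty\,d\hat\Pi(u\given X)&\le C\rho_\infty(\te),\label{or2}\\
E_\te\Big[\ind_{\cG^c}\int\|u-\te\|_\infty\,d\hat\Pi(u\given X)\Big]&\le CN^{-2},\label{or3}
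\end{align}
where $C_r$ depends only on $r$ and $C$ is universal.
\end{thm}

\subsection{Discussion}

The two hyperparameters play different roles. Let $\ze=\sqrt{2\log(1/\al)}$. The score of the marginal likelihood is pulled downwards by the part of the slab that the data can rule out, which lies beyond $\ze$ and corresponds to about $N\al/\ze$ coordinates. The rest of the slab survives in the posterior, and adds about $N\al\ze^{r-1}$ to the $r$th moment. The ratio of these two quantities is $\ze^r$, the price of one undetected signal. This is the balance found in \cite{cm18} for $r=2$, and it holds for all finite $r>1$ with the same $\hal$. It does not control the largest error, which is the task of $\hat B$. The slab should therefore be heavy-tailed up to the size of the signal, and vanish beyond it.

We have not tried to optimise the constants, which depend on $r$. The hyperparameters are shared by a whole level, so we make no claim about adaptation to local smoothness. The radius \eqref{defB} is not derived from the likelihood, and we leave open whether a prior that does not depend on the data can achieve \eqref{goal}.

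\section{Proofs of the main results}\label{sec-pr}

Three tools are used for Theorem \ref{thm-full}: a bound on the posterior risk of one coordinate, bounds on the moments of the score, and bounds on $\hal$ from above and below. They are stated in Sections \ref{sec-risk}--\ref{sec-hal} and proved in Section \ref{sec-tec}. This follows the plan of \cite{cm18}, which builds on the analysis of the score in \cite{js04}. Theorem \ref{thm-trunc} is then deduced by a deterministic argument on $\cG$, and Theorem \ref{thm-main} by summing over levels.

\subsection{Notation and tools}

{\em The slab.} We have $|(\log\ga)'|\le1$. Hence $g\asymp\ga$, $|(\log g)'|\le1$ and
\begin{equation}\label{slab}
\phi(v-x)e^{-|v-x|}\lesssim\ga_x(v)\lesssim\phi(v-x)e^{|v-x|}.
\end{equation}

{\em The posterior weight.} For $0<\al\le1/2$ set $\ze=\ze(\al)=\sqrt{2\log(1/\al)}$, so that $\ze>1$ and $\al=e^{-\ze^2/2}$. We write $a$ for $a_\al$. It is an even function of $x$ and it increases with $\al$. From \eqref{post}, $\frac12(1\wedge\al g/\phi)\le a\le1\wedge2\al g/\phi$ and $1-a\le\phi/(\al g)$. Since $e^{x^2/4}\lesssim(g/\phi)(x)\lesssim e^{x^2/2}$, we get
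\begin{gather}
\al e^{(|x|\wedge\ze)^2/4}\lesssim a(x)\lesssim\al e^{x^2/2},\qquad a\phi\le2\al g,\label{a1}\\
a(x)\gtrsim1\quad\text{and}\quad1-a(x)\lesssim e^{-x^2/8}\qquad\text{for }|x|\ge2\ze.\label{a2}
\end{gather}

{\em The score.} The function $\ell$ is concave, and
\begin{equation}\label{score}
\ell'(\al)=\frac1{\al(1-\al)}\Big(\sum_{i=1}^Na_\al(X_i)-N\al\Big).
\end{equation}
For fixed $\te\in\RR^N$ and $r>1$ we set
\[
Q(\al)=N\al\ze(\al)^{r-1},\qquad R(\al)=\sum_{i=1}^N(|\te_i|\wedge\ze(\al))^r,\qquad T(\al)=\sum_{i=1}^Na_\al(X_i)(1+|Z_i|^r).
\]

{\em Wavelets.} For $r\in[1,\infty]$, the two bounds on the basis give, by interpolation,
\begin{equation}\label{w1}
\Big\|\sum_kv_k\psi_{jk}\Big\|_r\lesssim2^{j(1/2-1/r)}\|v\|_r,\qquad2^{j(1/2-1/r)}\|h_{j\cdot}\|_r\lesssim\|h\|_r .
\end{equation}
Interpolating between Parseval's identity and $2^{j/2}|h_{jk}|\lesssim\|h\|_\infty$ gives
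\begin{equation}\label{w2}
\sum_j2^{j(r/2-1)}\|h_{j\cdot}\|_r^r\lesssim\|h\|_r^r,\qquad2\le r<\infty.
\end{equation}

\subsection{Posterior risk bounds}\label{sec-risk}

\begin{lem}\label{lem-risk}
Let $1<r<\infty$, $0<\al\le1/2$ and $x=\mu+z$. Then
\begin{equation}\label{risk1}
\int|v-\mu|^r\,d\pi_\al(v\given x)\lesssim(|\mu|\wedge\ze)^r+|z|^r\ind_{|\mu|>1}+a(x)(1+|z|^r).
\end{equation}
Moreover, for all $\al\in[1/N,1/2]$ and $X\in\RR^N$,
\begin{equation}\label{risk2}
\int\|u-X\|_\infty\,d\Pi_{\al,\infty}(u\given X)\lesssim\la_1.
\end{equation}
\end{lem}

\subsection{Moments of the score function}

\begin{lem}\label{lem-mom}
Let $1<r<\infty$, $0<\al\le1/2$, $\mu\in\RR$ and $Z\sim\mathcal N(0,1)$. Then
\begin{align}
E\big[a(\mu+Z)(1+|Z|^r)\big]&\lesssim\al\ze^{r-1}+(|\mu|\wedge\ze)^r,\label{m1}\\
E\,a(\mu+Z)^2&\lesssim\al/\ze+\ze^{-r}(|\mu|\wedge\ze)^r.\label{m2}
\end{align}
There exist $c_0,\al_0\in(0,1/2)$, and $C$ depending only on $r$, such that for $\al\le\al_0$,
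\begin{equation}\label{m3}
E\,a(\mu+Z)\le\al-c_0\al/\ze+C\ze^{-r}(|\mu|\wedge\ze)^r.
\end{equation}
\end{lem}

\subsection{Bounds for $\hal$}\label{sec-hal}

The first lemma says that $\hal$ is not too large, and the second that it is not too small.

\begin{lem}\label{lem-up}
There exist $C_1,c_1>0$, depending only on $r$, such that if $1/N\le\al\le\al_0$ and $Q(\al)\ge C_1R(\al)$, then
\[
P_\te(\hal>\al)\le\exp\big(-c_1N\al/\ze(\al)\big).
\]
\end{lem}

\begin{lem}\label{lem-low}
For every $\te\in\RR^N$, we have $E_\te R(\hal)\lesssim\rho_r(\te)^r$.
\end{lem}

\subsection{Proof of Theorem \ref{thm-neg}}

Let $\eta=(\log n)^{1/4}$, and let $j$ be the largest level with $\eta/\sqrt n\le L2^{-j(s+1/2)}$. Take $\te_{jk}=\eta$ for all $k$, and let all other coefficients vanish. Then $f_0\in B^s_{\infty\infty}(L)$ and
\begin{equation}\label{size}
2^{j/2}n^{-1/2}\asymp n^{-s/(2s+1)}\eta^{-1/(2s+1)}.
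\end{equation}
We drop the index $j$ and put $x_0=\sqrt{\log N}\asymp\sqrt{\log n}$. With probability tending to one, some index $i_0$ has $Z_{i_0}\ge1.3\,x_0$, and at least $N/2$ indices have $|X_i|\le x_0/2$. We work on this event. Let $\Omega=a_{\tilde\al}/(1-a_{\tilde\al})$ be the posterior odds, which are proportional to $g/\phi$.

Suppose first that $\Omega(x_0)\ge1$. Since $|(\log g)'|\le1$, for $x\ge1.3\,x_0$ we have
\[
\Omega(x)\ge\exp\big\{(x-x_0)\big((x+x_0)/2-1\big)\big\},
\]
which tends to infinity uniformly in $x$. By \eqref{slab}, the event $|u_{i_0}-X_{i_0}|\le0.3\,x_0$ then has posterior probability $1-o(1)$. On it, $u_{i_0}-\te_{i_0}\ge x_0$, and \eqref{w1} and \eqref{size} give
\[
\|f-f_0\|_\infty\gtrsim2^{j/2}n^{-1/2}x_0\asymp(\log n)^{1/(8s+4)}\veps_n(\infty).
\]

Suppose next that $\Omega(x_0)<1$. Then $\Omega(x)\le\exp(x_0-3x_0^2/8)=o(1)$ for $|x|\le x_0/2$. By Markov's inequality, with posterior probability $1-o(1)$ at least $N/4$ of the $u_i$ are zero. In that case
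\[
\|f-f_0\|_2\gtrsim2^{j/2}n^{-1/2}\eta\asymp(\log n)^{2s/(8s+4)}\veps_n(2).
\]
The $o(1)$ terms are deterministic in both cases, and the theorem follows. \qed

\subsection{Proof of Theorem \ref{thm-full}}

Write $\rho=\rho_r(\te)$ and $\Delta=\rho^r+(\log N)^{r/2}$. By \eqref{risk1},
\[
\int\|u-\te\|_r^r\,d\Pi_{\hal,\infty}(u\given X)\lesssim R(\hal)+\sum_{i:\,|\te_i|>1}|Z_i|^r+T(\hal).
\]
The first term is handled by Lemma \ref{lem-low}. The second has expectation of order at most $\#\{i:|\te_i|>1\}$, and this number is at most $\rho^r$ because $\la_k\ge1$. It remains to prove that $E_\te T(\hal)\lesssim\Delta$.

Decrease $\al_0$, depending on $r$, so that on $(0,\al_0]$ the function $Q$ is increasing and $Q(\al)\le N\sqrt\al$. We claim that
\begin{equation}\label{claim}
\al\le\al_0\ \text{ and }\ Q(\al)\ge\rho^r\quad\Longrightarrow\quad R(\al)\le2^r\rho^r .
\end{equation}
If $\la_k\ge\ze/2$, then $\te_k^*\wedge\ze\le2(\te_k^*\wedge\la_k)$. If $\la_k<\ze/2$, then $k>N\sqrt\al\ge\rho^r$. This forces $\te_k^*\le\la_k$, since otherwise the first $k$ terms of $\rho^r$ would all be at least one. Thus $\te_k^*\wedge\ze\le2(\te_k^*\wedge\la_k)$ for all $k$, which proves \eqref{claim}.

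Let $C_2=2^r\max(C_1,1)$. If $N\le1/\al_0$ or $Q(\al_0)\le C_2\Delta$, then $N\lesssim\Delta$, and it suffices to use $T(\hal)\le\sum_i(1+|Z_i|^r)$. Otherwise, define $\al_1<\al_0$ by $Q(\al_1)=C_2\Delta$. Since $Q(1/N)\le(2\log N)^{r/2}\le C_2\Delta$, we have $\al_1\ge1/N$. Consequently
\begin{equation}\label{K1}
N\al_1/\ze(\al_1)=Q(\al_1)/\ze(\al_1)^r\ge1.
\end{equation}

Let $\al\in[\al_1,\al_0]$. By \eqref{claim}, $C_1R(\al)\le Q(\al)$, so Lemma \ref{lem-up} applies at $\al$. The summands of $T(\al)$ are independent. Using \eqref{m1} with the exponents $r$ and $2r$, and $a^2\le a$, we obtain
\[
E_\te T(\al)^2\lesssim\big(Q(\al)+R(\al)\big)^2+\ze^r\big(Q(\al)+R(\al)\big)\lesssim Q(\al)^2,
\]
where the last step uses $\ze^r\le(2\log N)^{r/2}\le Q(\al)$.

Put $\al_l=2^{l-1}\al_1\wedge\al_0$ for $l\ge1$, and let $l_0$ be the first index with $\al_{l_0}=\al_0$. Since $\ze(\cdot)$ decreases, $Q(\al_l)\le2^{l-1}C_2\Delta$. By \eqref{K1}, $N\al_{l-1}/\ze(\al_{l-1})\ge2^{l-2}$ for $2\le l\le l_0$. As $T$ is increasing in $\al$, the Cauchy--Schwarz inequality and Lemma \ref{lem-up} give
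\begin{align*}
E_\te T(\hal)&\le E_\te T(\al_1)+\sum_{l=2}^{l_0}E_\te\big[T(\al_l)\ind_{\hal>\al_{l-1}}\big]+E_\te\Big[\ind_{\hal>\al_0}\sum_i(1+|Z_i|^r)\Big]\\
&\lesssim\Delta+\sum_{l\ge2}2^l\Delta\,e^{-c_12^{l-3}}+Ne^{-c_1N\al_0/(2\ze(\al_0))}\lesssim\Delta .\qquad\qed
\end{align*}

\subsection{Proof of Theorem \ref{thm-trunc}}

{\em The event $\cG^c$.} We have $\binom Nk\le e^{k\la_k^2}$, $P(|Z_1|>t)\le e^{-t^2/2}$ and $k\la_k^2\ge\la_1^2$. Hence
\[
P(\cG^c)\le\sum_{k=1}^N\binom Nke^{-8k\la_k^2}\le N(eN)^{-7}\le N^{-6}.
\]
If $\hat k\ge2$, both $\|X\|_\infty$ and $\hat B$ are at most $8\la_1$. If $\hat k=1$, then \eqref{risk2} applies. In all cases,
\begin{equation}\label{crude}
\int\|u-\te\|_\infty\,d\hat\Pi(u\given X)\lesssim\la_1+\|Z\|_\infty .
\end{equation}
Since $E\|Z\|_\infty^2\lesssim\la_1^2$, the Cauchy--Schwarz inequality gives \eqref{or3}.

{\em What $\hat k$ reveals on $\cG$.} For $1\le k\le N$ and $m=\lceil k/2\rceil$, any two vectors satisfy $(v+w)_k^*\le v_m^*+w_m^*$. Also $\la_m^2\le\la_k^2+\log2$, so $\la_m\le\frac43\la_k$. In the same way, $\la_{k-1}\le\frac43\la_k$ for $k\ge2$. From now on we work on $\cG$.

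If $k<\hat k$, then $\te_k^*\le X_m^*+Z_m^*\le12\la_m\le16\la_k$. Therefore
\begin{equation}\label{undet}
\te_k^*\le16\,(\te_k^*\wedge\la_k)\qquad\text{for all }k<\hat k .
\end{equation}
If $k=\hat k\le N$, then $8\la_k<X_k^*\le\te_m^*+\frac{16}3\la_k$, so $\te_m^*\ge\la_k$. The first $m$ numbers $\te_l^*\wedge\la_l$ are then at least $\la_k$, and
\begin{equation}\label{det}
\hat k\,\la_{\hat k}^r\le2\rho_r(\te)^r,\qquad\la_{\hat k}\le\rho_\infty(\te).
\end{equation}
Since $\la_1^2\le\la_k^2(1+\log k)$, we have $\la_1^r\lesssim k\la_k^r$ for all $k$. So \eqref{det} yields
\begin{equation}\label{det2}
(\log N)^{r/2}\lesssim\rho_r(\te)^r\qquad\text{as soon as }\cG\cap\{\hat k\le N\}\text{ is not empty}.
\end{equation}

{\em Proof of \eqref{or2}.} If $\hat k=1$, use \eqref{crude}, $\|Z\|_\infty\le4\la_1$ and \eqref{det}. If $\hat k\ge2$, then $\|u-\te\|_\infty\le\hat B+\|\te\|_\infty$. Here $\|\te\|_\infty\le16\rho_\infty(\te)$ by \eqref{undet}, and either $\hat B=0$ or $\hat B\le11\la_{\hat k}\le11\rho_\infty(\te)$.

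{\em Proof of \eqref{or1}.} If $\hat k=\infty$, then $u=0$ and $\|\te\|_r\le16\rho_r(\te)$ by \eqref{undet}. Suppose $\hat k\le N$, so that $\hat B\ge8$.

Let $I=\{i:|X_i|>\hat B\}$. By \eqref{defB}, $I$ has fewer than $\hat k$ elements, and it is empty if $\hat k=1$. For $\hat k\ge2$, \eqref{undet} and \eqref{det} give
\[
\sum_{i\in I}|u_i-\te_i|^r\lesssim\hat k\hat B^r+\sum_{k<\hat k}(\te_k^*)^r\lesssim\rho_r(\te)^r .
\]
If $i\notin I$, then $[-\hat B,\hat B]$ contains a unit interval with endpoint $X_i$. By \eqref{slab},
\[
\pi_{\hal}\big([-\hat B,\hat B]\given X_i\big)\ge G_{X_i}\big([-\hat B,\hat B]\big)\gtrsim1 .
\]
Conditioning on $[-\hat B,\hat B]$ thus multiplies the posterior moment of coordinate $i$ by at most a constant. Altogether,
\[
\ind_\cG\int\|u-\te\|_r^r\,d\hat\Pi(u\given X)\lesssim\rho_r(\te)^r+\ind_{\cG\cap\{\hat k\le N\}}\int\|u-\te\|_r^r\,d\Pi_{\hal,\infty}(u\given X).
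\]
Either the last indicator vanishes identically, or \eqref{det2} holds and Theorem \ref{thm-full} applies. In both cases we obtain \eqref{or1}. \qed

\subsection{Proof of Theorem \ref{thm-main}}

The case $r=1$ lies in the regular zone. It follows from the case of a slightly larger $r$, for which \eqref{embed} still holds and the rate is the same. So let $r>1$.

Denote by $\mathbb E$ the expectation over both the data and the posterior draw, and by $\cG_j$ the event of Theorem \ref{thm-trunc} at level $j$. Let
\[
h_j=\ind_{\cG_j}\,n^{-1/2}\sum_k(u_{jk}-\te_{jk})\psi_{jk}.
\]
By \eqref{w1} and \eqref{or3},
\[
\mathbb E\Big\|f-f_0-\sum_jh_j\Big\|_r\lesssim n^{-1/2}\sum_j2^{j/2}2^{-2j}\lesssim n^{-1/2}\lesssim\veps_n(r).
\]
It remains to bound $\mathbb E\|\sum_jh_j\|_r$. By \eqref{w1}, \eqref{or1}, \eqref{or2} and Jensen's inequality,
\begin{equation}\label{level}
\mathbb E\|h_j\|_r\lesssim n^{-1/2}2^{j(1/2-1/r)}\rho_r(\te_{j\cdot}).
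\end{equation}

{\em The regular zone.} Let $\eta_j=\sqrt n\,2^{-j(s+1/2)}$. At level $j$ we have $\te_k^*\le k^{-1/p}\|\te_{j\cdot}\|_p\lesssim(N_j/k)^{1/p}\eta_j$. Choose $p_0$ with $r/(2s+1)<p_0<p\wedge r$. Comparing sums with integrals,
\[
\rho_r(\te_{j\cdot})^r\le\sum_k\la_k^r\lesssim N_j,\qquad\rho_r(\te_{j\cdot})^r\lesssim\eta_j^{p_0}\sum_k(N_j/k)^{p_0/p}\la_k^{r-p_0}\lesssim N_j\eta_j^{p_0}.
\]
Therefore $\mathbb E\|h_j\|_r\lesssim n^{-1/2}2^{j/2}(1\wedge\eta_j^{p_0/r})$. This bound increases geometrically in $j$ while $\eta_j\ge1$. It decreases geometrically afterwards, because $(s+1/2)p_0/r>1/2$. Its sum over $j$ is thus of the order of its value at $2^j\asymp n^{1/(2s+1)}$, which is $n^{-s/(2s+1)}$.

{\em The fine levels in the other two cases.} If $r$ is finite, $r\ge(2s+1)p$ and \eqref{embed} give $(r-2)(1/p-1/r)>0$ with $r>p$. So $r>2$ in both remaining cases, and $s'>0$. Put $t_n=\sqrt{\log n/n}$, and let $J$ be the smallest level with $2^{-Js'}\le t_n$. Then $2^{-Js'}\asymp t_n$ and $J\lesssim\log n$. Since $\rho_r(\te_{j\cdot})\le\|\te_{j\cdot}\|_p\lesssim\sqrt n\,2^{-js'}$, \eqref{level} and \eqref{embed} yield
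\begin{equation}\label{fine}
\sum_{j>J}\mathbb E\|h_j\|_r\lesssim\sum_{j>J}2^{-j(s-1/p+1/r)}\lesssim t_n^{(s-1/p+1/r)/s'}.
\end{equation}
The right-hand side is $\veps_n(r)$ in the sparse zone. On the boundary it equals $t_n^{1-p/r}$, which is at most a constant times $\veps_n(r)$.

For $j\le J$ we have $\la_1\lesssim\sqrt n\,t_n$. Hence, for any finite $r'>p$,
\begin{equation}\label{coarse}
n^{-r'/2}\rho_{r'}(\te_{j\cdot})^{r'}\lesssim t_n^{r'-p}\|f_{0,j\cdot}\|_p^p .
\end{equation}

{\em The sparse zone.} If $r<\infty$, \eqref{level} and \eqref{coarse} give $\mathbb E\|h_j\|_r\lesssim t_n^{1-p/r}2^{j(r-(2s+1)p)/(2r)}$ for $j\le J$. If $r=\infty$, then $\mathbb E\|h_j\|_\infty\lesssim2^{j/2}t_n$. In both cases the bound increases geometrically in $j$. At $j=J$ it is of order $2^{J(1/2-1/r)}t_n\asymp\veps_n(r)$. Together with \eqref{fine}, this settles the sparse zone.

{\em The boundary.} Here the triangle inequality over the levels is too crude. We use instead that \eqref{or1} holds for several exponents. The device is a form of real interpolation, related to the Temlyakov property of wavelet bases, see \cite{kp00}. Fix $p<r_0<r<r_1<\infty$ and let $w_j=2^{j/2}t_n$. For $x\in[0,1]$ define $y(x)\ge0$ by
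\[
y(x)^r=\sum_{j\le J}\ \sum_{i=0,1}w_j^{r-r_i}|h_j(x)|^{r_i}.
\]
If $y(x)>0$, then $|h_j(x)|\le y(x)\,(w_j/y(x))^{1-r/r_i}$ for $i=0,1$. The exponent is positive for $i=1$ and negative for $i=0$. We use $i=1$ when $w_j\le y(x)$ and $i=0$ otherwise. Summing two geometric series gives $\sum_{j\le J}|h_j(x)|\lesssim y(x)$, which is also true when $y(x)=0$.

By \eqref{w1}, \eqref{or1} and \eqref{coarse}, $\mathbb E\|h_j\|_{r_i}^{r_i}\lesssim2^{j(r_i/2-1)}t_n^{r_i-p}\|f_{0,j\cdot}\|_p^p$. On the boundary $r/2-1=s'p$, so
\[
\mathbb E\Big\|\sum_{j\le J}h_j\Big\|_r^r\lesssim\mathbb E\|y\|_r^r\lesssim t_n^{r-p}\sum_{j\le J}\big(2^{js'}\|f_{0,j\cdot}\|_p\big)^p\lesssim t_n^{r-p}(\log n)^{(1-p/q)_+},
\]
by H\"older's inequality. As $(1-p/r)/2=s/(2s+1)$, the last expression equals $\veps_n(r)^r$. Jensen's inequality and \eqref{fine} complete the proof. \qed

\section{Technical lemmas}\label{sec-tec}

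\subsection{Proofs of the posterior risk bounds}

\begin{proof}[Proof of Lemma \ref{lem-risk}]
By \eqref{slab}, the slab part of the integral in \eqref{risk1} is at most a constant times $a(x)(1+|z|^r)$. The spike part is $(1-a(x))|\mu|^r$. If $|\mu|\le4\ze$, it is at most $4^r(|\mu|\wedge\ze)^r$. If $|\mu|>4\ze$ and $|z|\ge|\mu|/2$, it is at most $2^r|z|^r\ind_{|\mu|>1}$. In the remaining case $|x|\ge|\mu|/2>2\ze$, and \eqref{a2} bounds it by a constant times $|x|^re^{-x^2/8}\lesssim1\le(|\mu|\wedge\ze)^r$.

For \eqref{risk2}, use \eqref{slab}, and \eqref{a2} when $|x|\ge2\ze$, to get
\[
\int e^{(v-x)^2/16}d\pi_\al(v\given x)\lesssim(1-a(x))e^{x^2/16}+1\lesssim e^{\ze^2/4}\le\sqrt N .
\]
Bounding a maximum by a sum, we deduce $\int\exp(\|u-X\|_\infty^2/16)\,d\Pi_{\al,\infty}(u\given X)\lesssim N^{3/2}$. Jensen's inequality gives the result.
\end{proof}

\subsection{Proofs of the bounds on the score}

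\begin{proof}[Proof of Lemma \ref{lem-mom}]
If $|\mu|>\ze/2$, the three left-hand sides are bounded by a constant, while $\ze^{-r}(|\mu|\wedge\ze)^r\ge2^{-r}$. The three bounds follow, since $\ze>1$ and $\al-c_0\al/\ze\ge0$.

If $\ze^{-2}<|\mu|\le\ze/2$, then \eqref{a1} gives
\[
E\,a(\mu+Z)\lesssim P(|Z|>\ze/4)+\al e^{9\ze^2/32}\lesssim e^{-\ze^2/32}.
\]
By the Cauchy--Schwarz inequality, each left-hand side is at most a constant times $e^{-\ze^2/64}\lesssim\ze^{-3r}\le(|\mu|/\ze)^r$. Again the three bounds follow.

Let finally $|\mu|\le\ze^{-2}$. For $m>1$, we split the next integral at $|x|=2\ze$, and use $a\phi\le2\al g$ inside and $a\le1$ outside:
\begin{equation}\label{Im}
\int a(x)(1+|x|^m)e^{|x|/\ze^2}\phi(x)\,dx\lesssim\al\int_0^{2\ze}\frac{1+x^m}{1+x^2}\,dx+e^{-\ze^2}\lesssim\al\ze^{m-1}.
\end{equation}
As $\phi(x-\mu)\le\phi(x)e^{|\mu x|}$, the case $m=r$ gives \eqref{m1}. If $h$ is even and $0\le h\le a$, the case $m=2$ gives
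\begin{equation}\label{shift}
E\,h(\mu+Z)-E\,h(Z)\le\int h(x)(\cosh(\mu x)-1)\phi(x)\,dx\lesssim\mu^2\al\ze\le\al\ze^{-3}.
\end{equation}
By \eqref{a1},
\[
E\,a(Z)^2\le2\al\int ag\lesssim\al\Big(\al e^{\ze^2/8}+\int_{|x|>\ze/2}g\Big)\lesssim\al/\ze .
\]
Together with \eqref{shift} for $h=a^2$, this proves \eqref{m2}.

For \eqref{m3}, note that $(1-\al)a\phi=\al(1-a)g$. By \eqref{a2} and the Cauchy tails of $g$, we have $\int ag\ge c/\ze$ for a universal $c\in(0,1)$. Hence
\[
E\,a(Z)=\frac{\al}{1-\al}\Big(1-\int ag\Big)\le\al(1-c/\ze+2\al).
\]
Add \eqref{shift} for $h=a$. Since $\al$ and $\ze^{-3}$ are $o(1/\ze)$ as $\al\to0$, \eqref{m3} holds with $c_0=c/2$ and $\al_0$ small enough.
\end{proof}

\subsection{Proofs of the bounds for $\hal$}

\begin{proof}[Proof of Lemma \ref{lem-up}]
Let $K=N\al/\ze$. The assumption reads $\ze^{-r}R(\al)\le K/C_1$. For $C_1$ large enough, \eqref{m3} and \eqref{m2} give
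\[
\sum_iE_\te a(X_i)\le N\al-c_0K/2,\qquad\sum_i\operatorname{Var}_\te a(X_i)\lesssim K .
\]
If $\hal>\al$, then $\ell'(\al)\ge0$ by concavity, so $\sum_ia(X_i)\ge N\al$ by \eqref{score}. The variables $a(X_i)$ are independent and lie in $[0,1]$. By Bernstein's inequality, this event has probability at most $e^{-c_1K}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-low}]
We always have $\sum_ia_{\hal}(X_i)\le2N\hal$. This is trivial if $\hal=1/2$, and otherwise it follows from $\ell'(\hal)\le0$ and \eqref{score}. Write $\hat\ze=\ze(\hal)$. The lower bound in \eqref{a1} then gives, for a universal $C\ge1$,
\[
\sum_{i=1}^Ne^{(|X_i|\wedge\hat\ze)^2/4}\le CN .
\]
Now $|\te_i|\wedge\hat\ze\le(|X_i|\wedge\hat\ze)+|Z_i|$, and $e^{(y+z)^2/16}\le e^{y^2/4}+e^{z^2/4}$ for all real $y,z$. With $V=N^{-1}\sum_ie^{Z_i^2/4}$, we obtain for every $k$
\[
k\,e^{(\te_k^*\wedge\hat\ze)^2/16}\le\sum_{i=1}^Ne^{(|\te_i|\wedge\hat\ze)^2/16}\le N(C+V).
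\]
Thus $\te_k^*\wedge\hat\ze\le\Lambda\la_k$, where $\Lambda=4(1+\log(C+V))^{1/2}\ge1$. It follows that $\te_k^*\wedge\hat\ze\le\Lambda(\te_k^*\wedge\la_k)$, and so $R(\hal)\le\Lambda^r\rho_r(\te)^r$. Finally $\Lambda^r\lesssim C+V$ and $EV=\sqrt2$.
\end{proof}

\subsection{Proofs of the lower bounds}

\begin{proof}[Proof of Proposition \ref{prop-lb}]
Let $\cJ$ be a finite set of levels, let $m\ge16$ be an integer and let $t^2=(\log m)/(4n)$. At each level $j\in\cJ$ take $k_j$ disjoint blocks of $m$ indices. Draw $f_0$ by giving one coefficient in each block the value $t$, at a uniform position and independently over blocks. All other coefficients are zero.

Call a block missed if $|\hat f_{jk}-f_{0,jk}|\ge t/2$ for one of its indices. If a block is not missed, $\hat f$ identifies the position in it. The data outside the block are independent of this position and of the data in the block. Fano's inequality thus shows that each block is missed with probability at least $1-(nt^2+\log2)/\log m\ge1/2$.

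For $r<\infty$, give a block at level $j$ the weight $2^{j(r/2-1)}t^r$. Let $S$ be the total weight, and $M$ the weight of the missed blocks. Then $\|\hat f-f_0\|_r\gtrsim M^{1/r}$. This follows from \eqref{w1} if $\cJ$ has one element, and from \eqref{w2} if $r\ge2$. Since $M^{1/r}\ge S^{1/r}M/S$, the Bayes risk is at least a constant times $S^{1/r}$. For $r=\infty$ and a single block at level $j$, \eqref{w1} gives a Bayes risk at least a constant times $2^{j/2}t$. It remains to choose the blocks so that $f_0\in B^s_{pq}(L)$.

In the regular zone, take $m=16$, the largest level $j$ with $2^{j(s+1/2)}t\le L$, and $k_j=2^j/16$. Then $S^{1/r}\asymp2^{j/2}t\asymp\veps_n(r)$.

In the sparse zone, take one block with $m=2^j$, where $j$ is the largest level with $2^{js'}\sqrt{j/n}\le L$. Then $t\asymp t_n$, and the bound is $2^{j(1/2-1/r)}t\asymp\veps_n(r)$.

On the boundary, fix $1/(2s+1)<b_1<b_2<1/(2s')$. If $q>p$, let $\cJ$ consist of all levels with $n^{b_1}\le2^j\le n^{b_2}$. If $q\le p$, let it consist of one such level. Take $m=\lfloor n^b\rfloor$ with $0<b<p\,(b_1(s+1/2)-1/2)$, and
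\[
k_j=\big\lfloor\big(L2^{-js'}|\cJ|^{-1/q}/t\big)^p\big\rfloor .
\]
For large $n$ we have $1\le k_j\le2^j/m$, and $f_0\in B^s_{pq}(L)$ by construction. Since $r/2-1=s'p$, we find $S\asymp t^{r-p}|\cJ|^{1-p/q}\asymp\veps_n(r)^r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-mom}]
Let $t=D\sqrt{\log n/n}$ with $D\ge1$, and let $j$ be the largest level with $2^{j(s+1/2)}t\le L$. Then $f_1=t\psi_{j1}$ belongs to $B^s_{\infty\infty}(L)$. For large $n$,
\[
2^{j/2}t\asymp D^{2s/(2s+1)}(\log n/n)^{s/(2s+1)},
\]
with constants independent of $D$. By the assumption and \eqref{w1}, we may fix $D$ so large that $E_{f_1}|\hat f_{j1}-t|\le t/4$ for large $n$. The event $A=\{\hat f_{j1}\ge t/2\}$ then has $P_{f_1}(A)\ge1/2$. By the Cauchy--Schwarz inequality, $P_{f_1}(A)^2\le e^{nt^2}P_0(A)$, so $P_0(A)\ge n^{-D^2}/4$. Using \eqref{w1} on $A$, and $2^j\le n$,
\[
E_0\|\hat f\|_r^r\gtrsim n^{-D^2}2^{-j}(2^{j/2}t)^r\gtrsim n^{-D^2-1-rs/(2s+1)}.
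\]
The conclusion holds as soon as $r\big(s_1/(2s_1+1)-s/(2s+1)\big)>D^2+1$.
\end{proof}

\end{document}
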